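\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CP}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathsf A}
\newcommand{\e}{\mathsf e}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Ban}{\mathrm{Ban}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\RH}{RH}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aff}{Aff}
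\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Higher Riemann--Hilbert for Singular Foliations]
{Higher Riemann--Hilbert Correspondence for Arbitrary Singular Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C12; Secondary 18N60, 55U10, 58A12}
\keywords{singular foliation, Riemann--Hilbert correspondence, cohesive module, infinity-local system}

\begin{abstract}
Let $\CF$ be a singular foliation, that is, a locally finitely generated involutive module of vector fields. We prove that higher holonomy is an $A_\infty$ quasi-equivalence from cohesive modules over the longitudinal forms of $\CF$ to plot-smooth infinity-local systems on its monodromy infinity-groupoid. No geometric resolution, compactness, or constancy of cohomology ranks is assumed, and morphisms are not sheafified. The inverse is a strict differentiation functor, which remains a quasi-equivalence for unbounded complexes of Banach bundles. A second correspondence holds for the universal $L_\infty$-algebroid of every singular foliation; in infinite rank, smoothness is tested on infinitesimally thickened plots. When a geometric resolution exists, we determine which two-term systems descend from the second theory to the first, and we show that a smooth descent datum need not be effective.
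\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Integration over simplices compares differential forms with singular cochains, and Gugenheim showed that it respects products up to coherent homotopy \cite{Gug77}. With coefficients, this comparison becomes the higher Riemann--Hilbert correspondence of Block and Smith between flat superconnections and infinity-local systems \cite{BS14}. Zeng extended it to regular foliations, where local systems must also vary smoothly from leaf to leaf, and left the singular case open \cite{Zen25}. We prove the correspondence for all singular foliations.

\subsection{Prior work}

Building on Igusa \cite{Igu09} and Block--Smith, Arias Abad and Sch\"atz constructed an $A_\infty$ integration functor $\RH$ for every Lie algebroid \cite{AAS13}. For a regular foliation of a compact manifold, \cite[Theorem 1.1]{Zen25} shows that it is a quasi-equivalence on bounded finite-rank objects with locally constant cohomology ranks, after the target Hom complexes are sheafified. Section 10 of that paper considers singular foliations with a finite geometric resolution. It asks for a singular monodromy object, a map $\tau$ to it from the integration of the universal $L_\infty$-algebroid, a correspondence, and a criterion for descent along $\tau$.

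The closest singular result is \cite{Zen26}. It proves the correspondence for the Lie $2$-algebroid resolving $\langle x\partial_x,y\partial_x\rangle$ on open subsets of $\R^2$, with unsheafified morphisms and jumping ranks. It also gives a residue criterion for two-term descent in that example. Our proof shares its outline: differentiate, rectify the transport along edges, and construct an isomorphism which is the identity on vertices. Differentiation of representations up to homotopy of Lie groupoids is due to \cite{AAS11}, and a van Est theorem for higher Lie groupoids is proved in \cite{CdH26}.

Longitudinal forms and universal $L_\infty$-algebroids are studied by Laurent-Gengoux, Lavau and Strobl \cite{LLS20}. A smooth singular foliation need not have a geometric resolution, even locally, but Laurent-Gengoux and Louis showed that it always has a universal $L_\infty$-algebroid of possibly infinite rank \cite{LL22}. Our monodromy object extends the path construction of Garmendia and Villatoro \cite{GV22} to higher simplices and uses their diffeology.

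We borrow several techniques: acyclic models \cite{EM53}, cubes of paths in a simplex \cite{Ada56,Igu09}, and the Kuranishi transform \cite{Get09,SS20}. Our computation of natural forms by homogeneity is in the spirit of Freed and Hopkins \cite{FH13}.

\subsection{Main results and proof strategy}

Along a leaf $L$, the fibers $\CF/I_x\CF$ form a Lie algebroid $\CF_L$. The simplices of the \emph{monodromy infinity-groupoid} $\Pi_\infty(\CF)$ are the Lie algebroid morphisms $T\Delta^n\to\CF_L$. Its plots may pass through leaves of different dimensions. Keeping only the base maps $\Delta^n\to L$ gives a second simplicial space $\overline\Pi_\infty(\CF)$. On the infinitesimal side, put
\[
 \Omega^\bullet_\CF=\Hom_{C^\infty(M)}\bigl(\textstyle\bigwedge^\bullet\CF,C^\infty(M)\bigr),
\]
and let $\overline\Omega{}^\bullet_\CF$ consist of the forms which vanish at $x$ whenever one argument vanishes at $x$ as a vector field. For a regular foliation, both versions reduce to the objects of \cite{Zen25}.

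We write $\CP_\A$ for the dg category of cohesive modules over a dga $\A$. We write $\Loc^\perf(X)$ for that of bounded finite-rank smooth infinity-local systems on $X$, with global cochains as morphisms. This is the raw category of \cite{Zen25}. The superscript $\Ban$ indicates arbitrary $\Z$-graded Banach bundles as coefficients.

\begin{thm}[Higher Riemann--Hilbert correspondence]\label{thm:main}
Let $\CF$ be any singular foliation on any manifold $M$, and let $(X,\A)$ be one of the following pairs:
\begin{enumerate}
\item[(a)] $(\Pi_\infty(\CF),\Omega^\bullet_\CF)$;
\item[(b)] $(\overline\Pi_\infty(\CF),\overline\Omega{}^\bullet_\CF)$;
\item[(c)] the Maurer--Cartan integration $\CG(\g)$ and the Chevalley--Eilenberg algebra $\CE(\g)$ of a universal $L_\infty$-algebroid $\g$ of $\CF$.
\end{enumerate}
In \textup{(c)}, $\g$ is built either on a geometric resolution or on a free resolution of arbitrary rank. For a free resolution, smoothness refers to the thickened plots of Section~\ref{sec:thick}. In every case the following hold.
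\begin{enumerate}
\item Differentiation is a dg quasi-equivalence
\[
 \Psi:\Loc^\Ban(X)\longrightarrow\CP^\Ban_\A .
\]
It is surjective on objects and preserves the underlying complex of bundles.
\item Higher holonomy is an $A_\infty$ quasi-equivalence
\[
 \RH:\CP_\A\longrightarrow\Loc^\perf(X).
\]
Every $V$ in the target is isomorphic to $\RH(\Psi V)$ by a closed, strictly invertible morphism which is the identity on vertices.
\end{enumerate}
\end{thm}

For regular foliations this removes compactness, the rank condition and sheafification from the theorem of \cite{Zen25}; see Corollary~\ref{cor:regular}. For singular foliations the theories in (a) and (c) differ. The second theorem compares them.

\begin{thm}[Descent to monodromy]\label{thm:descent}
Let $\g$ be a universal $L_\infty$-algebroid on a geometric resolution of $\CF$, with anchor $\rho$.
\begin{enumerate}
\item There is a smooth simplicial map $\tau:\CG(\g)\to\Pi_\infty(\CF)$. Under differentiation, $\tau^*$ is extension of scalars along $\rho^*:\Omega^\bullet_\CF\to\CE(\g)$.
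\item Let $V\in\Loc^\perf(\CG(\g))$ be concentrated in degrees $0$ and $1$. Then $V$ is equivalent to a pullback along $\tau$ if and only if an explicit class
\[
 o(V)\in\Ext^1_{C^\infty(M)}\bigl(\CF,\Gamma\Hom(V^1,V^0)\bigr)
\]
vanishes.
\item For $\CF=\langle x^3\partial_z,y^3\partial_z\rangle$ on $\R^3$, with its Koszul resolution, there is such a $V$ which has a strict smooth descent datum along $\tau$ but is not equivalent to a pullback. The same holds for $\CG(\g)\to\overline\Pi_\infty(\CF)$.
\end{enumerate}
\end{thm}

It was suggested in \cite[Section 10.2]{Zen25} that coherent triviality along the homotopy fibers of $\tau$ should characterize descent. Part (3) shows that this fails for both of our monodromy objects.

The proof of Theorem~\ref{thm:main} uses neither charts on the spaces of simplices of $\CF$ nor horn filling. It uses the fact that a simplex can be restricted smoothly to its affine subsimplices. First, we differentiate cochains along these restrictions. Second, we contract the homotopy fiber of differentiation on each simplex and assemble the contractions by acyclic models. Third, parallel transport along segments integrates every cohesive module. Together these steps prove a correspondence for the algebra of all natural forms on simplices. Finally, we compute that algebra in the three cases.

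\section{Conventions and foundations}

\subsection{Singular foliations and longitudinal forms}

Manifolds are Hausdorff and second countable. We use the simplex $\Delta^n=\{t\in\R^n: t_i\geq0,\ \sum t_i\leq1\}$, with its standard orientation. Its vertices are $v_0=0$ and the basis vectors $v_1,\dots,v_n$. A map from a manifold with corners to a Banach space is smooth up to the boundary exactly when it is smooth along plots \cite[Section 24]{KM97}.

A \emph{singular foliation} is a locally finitely generated involutive subsheaf $\CF$ of the $C^\infty_M$-module of vector fields \cite{AS09}. We identify it with its global sections. Let $I_x$ be the ideal of a point $x$, and let $[Y]_x$ be the class of $Y$ in $\CF_x=\CF/I_x\CF$. A family in $\CF$ is \emph{smooth} if it is locally a combination of generators with jointly smooth coefficients. We use three standard facts \cite{AS09,AZ13}, \cite[Sections 2 and 3]{GV22}.
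\begin{enumerate}
\item[(F1)] The leaves are initial submanifolds. Integral curves of smooth time-dependent elements of $\CF$ stay in leaves.
\item[(F2)] For a leaf $L$, the union $\CF_L=\bigsqcup_{x\in L}\CF_x$ is a Lie algebroid of finite rank, and $Y\mapsto[Y]$ preserves anchors and brackets.
\item[(F3)] If $\varphi_t$ is the flow of a compactly supported element of $\CF$ and $Z_s$ is a smooth family in $\CF$, then $(\varphi_t)_*Z_s$ is a smooth family in $\CF$.
\end{enumerate}

For a Banach bundle $B$ on $M$, let $\Omega^q_\CF(B)$ be the space of alternating $C^\infty(M)$-multilinear maps $\CF^q\to\Gamma(B)$. The value of such a form at $x$ depends only on the classes of its arguments in $\CF_x$, so it restricts to a form on each $\CF_L$. The subspace $\overline\Omega{}^q_\CF(B)$ consists of the forms whose restrictions all come from $TL$. The differential is given by Cartan's formula.

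\subsection{The monodromy simplicial spaces}

\begin{defn}\label{def:monodromy}
An $n$-simplex of $\Pi_\infty(\CF)$ is a Lie algebroid morphism $T\Delta^n\to\CF_L$ for some leaf $L$. A family $(\sigma_s)_{s\in S}$ is a \emph{plot} if its base map $f:S\times\Delta^n\to M$ is smooth and, locally on $S\times\Delta^n$,
\begin{equation}\label{eq:plot}
 \sigma_s(\partial_j|_t)=\sum_k c_{jk}(s,t)\,[Y_k]_{f(s,t)}
\end{equation}
for finitely many $Y_k\in\CF$ and smooth functions $c_{jk}$. Replacing $\CF_L$ by $TL$, and $[Y]_x$ by $Y(x)$, defines $\overline\Pi_\infty(\CF)$.
\end{defn}

Write $[x_0,\dots,x_m]$ for the affine map $\Delta^m\to\Delta^n$ sending $v_i$ to $x_i$.

\begin{defn}
An \emph{affine simplicial space} over $M$ is a sequence of diffeological spaces $X_n$, with $X_0=M$, and a contravariant action $\sigma\mapsto\sigma g$ of all affine maps between standard simplices, such that
\[
 X_n\times(\Delta^n)^{m+1}\longrightarrow X_m,\qquad
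 (\sigma,x_0,\dots,x_m)\longmapsto\sigma[x_0,\dots,x_m],
\]
is smooth. The \emph{base map} of $\sigma$ is $\bar\sigma(x)=\sigma[x]$.
\end{defn}

Both spaces of Definition~\ref{def:monodromy} are examples. So is $\Aff^n$, the space over $\Delta^n$ whose $m$-simplices are the affine maps $\Delta^m\to\Delta^n$. Every $\sigma\in X_n$ defines a smooth simplicial map $\Aff^n\to X$. Until the end of Section~\ref{sec:integration}, $X$ is an arbitrary affine simplicial space.

\subsection{Cohesive modules}

A \emph{form} $\omega\in\Omega^q(X;B)$ assigns to every simplex a form $\omega_\sigma\in\Omega^q(\Delta^n;\bar\sigma^*B)$, such that $\omega_{\sigma g}=g^*\omega_\sigma$ for all affine $g$. Along each plot it must be jointly smooth in the parameter and the point of $\Delta^n$. In particular $\Omega^0(X;B)=\Gamma(B)$.

A \emph{graded Banach bundle} is a sequence $E=(E^j)_{j\in\Z}$ of smooth Banach bundles on $M$. A map of \emph{internal degree} $i$ is a sequence of bounded operators $E^j\to E'^{j+i}$. Smoothness means smoothness in operator norm for each $j$. A Hom-valued form $\phi$ of total degree $k$ is a sequence of $q$-forms $\phi^{(q)}$ of internal degree $k-q$, for $q\geq0$. In a trivialization, our signs are
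\[
 (T\otimes\alpha)(T'\otimes\beta)=(-1)^{|\alpha||T'|}TT'\otimes\alpha\beta,
 \qquad
 d(T\otimes\alpha)=(-1)^{|T|}T\otimes d\alpha .
\]

A \emph{$\Z$-connection} $\mathbb E$ on $E$ is the sum of an ordinary degree-preserving connection, pulled back from $M$, and an $\End E$-valued form on $X$ of total degree one. Its expression in a trivialization over a simplex is $\mathbb E_\sigma=d+\omega$. It is \emph{flat} if $d\omega+\omega^2=0$ on every simplex. Flat $\Z$-connections are the objects of a dg category $\CP^\Ban(X)$. Its morphisms are the Hom-valued forms, with differential
\[
 D\phi=d\phi+\omega'\phi-(-1)^{|\phi|}\phi\,\omega .
\]
Let $\CP(X)$ be the full subcategory of objects of bounded total rank.

The same definitions, with $\Omega^\bullet_\CF(B)$, $\overline\Omega{}^\bullet_\CF(B)$ or $B$-valued Chevalley--Eilenberg forms in place of $\Omega^\bullet(X;B)$, give $\CP^\Ban_\A$ and $\CP_\A$. By the Serre--Swan theorem, $\CP_\A$ is Block's category of cohesive modules \cite{Blo10}.

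\subsection{Smooth infinity-local systems}

Let $V,W$ be graded Banach bundles. A \emph{cochain} $a$ of degree $k$ consists of maps
\[
 a_n(\sigma):V_{\bar\sigma(v_n)}\longrightarrow W_{\bar\sigma(v_0)},
 \qquad \sigma\in X_n,\quad n\geq0,
\]
of internal degree $k-n$, smooth along plots. We call $n$ the \emph{arity}. A cochain is \emph{normalized} if it vanishes on degenerate simplices. If $b$ has arity $p$, and $a$ has arity $r$ and internal degree $i$, put
\[
 (ba)(\sigma)=(-1)^{pi}\,b(\sigma_{0\dots p})\circ a(\sigma_{p\dots p+r}),
 \qquad
 (\delta a)(\sigma)=\sum_{l=1}^{r}(-1)^{i+l}a(d_l\sigma).
\]
The operator $\delta$ is a derivation of square zero.

\begin{defn}
A \emph{smooth infinity-local system} on $V$ is a degree-one cochain $F$ with $\delta F+FF=0$ which is \emph{unital}: $F_1=1$ on degenerate edges, and $F_n=0$ on degenerate simplices for $n\geq2$. Morphisms $(V,F)\to(W,G)$ are normalized cochains, with differential $Da=\delta a+Ga-(-1)^{|a|}aF$. This defines $\Loc^\Ban(X)$. The objects of bounded total rank form $\Loc^\perf(X)$.
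\end{defn}

In arity $n$, the structure equation reads
\begin{equation}\label{eq:MC}
 \sum_{l=1}^{n-1}(-1)^{n+l}F_{n-1}(d_l\sigma)
 +\sum_{p+r=n}(-1)^{p(1-r)}F_p(\sigma_{0\dots p})\circ F_r(\sigma_{p\dots n})=0 .
\end{equation}
Multiplying arity $n$ by $(-1)^{n(n-1)/2}$ converts these conventions to those of \cite[Section 2.1]{AAS13}.

After pullback to $\Aff^n$ and trivialization, a cochain is a sequence of smooth functions $a_r(x_0,\dots,x_r)$. It is normalized if it vanishes whenever two consecutive arguments agree. Let $\e$ be the arity-one cochain with constant value $1$. Then
\[
 \partial a=\delta a+\e a-(-1)^{|a|}a\e
\]
is $(-1)^i$ times the usual simplicial coboundary. A local system has the form $F=\e+A$, where $A$ is normalized and $\partial A+AA=0$.

Let $u$ be a normalized cochain of degree zero with $u_0$ invertible. Then $u$ is invertible, by a geometric series which is finite in each arity. It is a closed isomorphism from $F$ to $F^u=uFu^{-1}-(\delta u)u^{-1}$. The latter is unital, because in a trivialization
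\begin{equation}\label{eq:gauge}
 F^u=\e+uAu^{-1}-(\partial u)u^{-1}.
\end{equation}

\begin{rem}[Dependence on parameters]\label{rem:operations}
Every construction in the next two sections is given by one formula for all simplices of a given dimension, and is independent of trivializations. The formulas use sums, products and inverses of bundle maps, smooth substitutions, differentiation and integration in simplex and cube variables, and solutions of linear ordinary differential equations. Each of these operations preserves smooth dependence on a parameter. This proves plot-smoothness in each case.
\end{rem}

\section{Differentiation of infinity-local systems}\label{sec:differentiation}

\subsection{The differentiation functor}

For a cochain $a$ of arity $r$ on $\Aff^n$, in a trivialization, define an $r$-form on $\Delta^n$ by
\[
 (\Psi a)_x(\xi_1,\dots,\xi_r)=\sum_{\pi\in S_r}\sgn(\pi)\,
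 \partial_{t_1}\!\cdots\partial_{t_r}\big|_{t=0}\,
 a(x,x+t_1\xi_{\pi(1)},\dots,x+t_r\xi_{\pi(r)}).
\]
This formula at interior points extends smoothly to the boundary.

\begin{lem}\label{lem:psi}
We have $\Psi\partial=d\Psi$. If $a$ and $b$ are normalized, then $\Psi(ba)=\Psi b\,\Psi a$. If $a(x_0,\dots,x_r)=\int_{[x_0,\dots,x_r]}\omega$ up to terms vanishing to order $r+1$ on the diagonal, then $\Psi a=\omega$.
\end{lem}

\begin{proof}
For $a=f_0(x_0)\cdots f_r(x_r)$ we have $\Psi a=f_0\,df_1\cdots df_r$, and the first identity is immediate. Both sides depend only on finite jets, so it holds in general.

If $a$ is normalized, Hadamard's lemma in the variables $x_l-x_{l-1}$ shows that its Taylor series at $(x,\dots,x)$ begins in order $r$ with a multilinear term $L_a(x_1-x_0,\dots,x_r-x_{r-1})$. Then $\Psi a$ is the signed sum of the permutations of $L_a$. The leading term of a cup product is the tensor product of the leading terms, and the Koszul signs for cochains and forms agree. This gives the second identity.

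In the last assertion, the leading term of $a$ is $\omega_x(x_1-x_0,\dots,x_r-x_0)/r!$.
\end{proof}

\begin{prop}
Differentiation defines a dg functor $\Psi:\Loc^\Ban(X)\to\CP^\Ban(X)$, natural in $X$, which preserves the underlying complex of bundles.
\end{prop}

\begin{proof}
Pull $F$ back along $\sigma:\Aff^n\to X$, write it as $\e+A$, and set $\mathbb E_\sigma=d+\Psi A$. By Lemma~\ref{lem:psi} this is flat. Applying the lemma to \eqref{eq:gauge} with $u$ of arity zero shows that it does not depend on the trivialization. On morphisms, $\Psi$ is likewise intrinsic and preserves products and differentials. It commutes with affine maps by its definition.
\end{proof}

\subsection{Contraction on a simplex}

Call a local system \emph{rectified} if $F_1(\sigma)$ is invertible for every edge $\sigma$.

\begin{lem}[Rectification]\label{lem:rectify}
Every local system is isomorphic to a rectified one by a closed morphism $u$ with $u_0=1$.
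\end{lem}

\begin{proof}
Trivialize over an edge $\sigma$, with coordinate $s\in[0,1]$. Put $\mu(s)=\partial_tF_1(s,t)|_{t=s}$ and solve $T'=T\mu$ with $T(0)=1$. Each $T(s)$ is invertible. Differentiating $F_0(s)F_1(s,t)=F_1(s,t)F_0(t)$ gives $F_0\mu=\mu F_0+F_0'$, so $T(s)F_0(s)=F_0(0)T(s)$. By \eqref{eq:MC},
\[
 F_1(s,t)F_1(t,1)=F_1(s,1)-F_0(s)F_2(s,t,1)-F_2(s,t,1)F_0(1).
\]
Differentiate in $t$ at $t=s$ and multiply by $T(s)$. The left side becomes $\frac{d}{ds}\bigl(T(s)F_1(s,1)\bigr)$. Integration gives
\[
 T(1)=F_1(\sigma)-F_0\circ u_1(\sigma)-u_1(\sigma)\circ F_0,
\]
where
\[
 u_1(\sigma)=\int_0^1T(s)\,\partial_tF_2(s,t,1)\big|_{t=s}\,ds .
\]
By unitality, $u_1$ vanishes on degenerate edges. For $u=1+u_1$ we obtain $F^u_1(\sigma)=T(1)$.
\end{proof}

Fix rectified systems $V$ and $W$. For $\sigma\in X_n$, let $C(\sigma)$ be the Hom complex between their pullbacks to $\Aff^n$. Let $\Omega(\sigma)$ be the Hom complex between the $\Z$-connections $(\Psi V)_\sigma$ and $(\Psi W)_\sigma$ on $\Delta^n$. The homotopy fiber of $\Psi$ is
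\[
 K(\sigma)^k=C(\sigma)^k\oplus\Omega(\sigma)^{k-1},
 \qquad D(a,\eta)=(Da,\Psi a-D\eta).
\]

\begin{lem}[Local contraction]\label{lem:contraction}
There are operators $\kappa_\sigma$ on $K(\sigma)$ with $D\kappa_\sigma+\kappa_\sigma D=1$. They preserve smooth families and commute with pullback along affine maps which preserve $v_0$. For $n=0$ we have $\kappa_\sigma(a,\eta)=(\eta,0)$.
\end{lem}

\begin{proof}
On $\Aff^n$, define a normalized cochain from $V$ to the constant system $(V_{\bar\sigma(v_0)},\e+F_0(v_0))$ by
\[
 q_m(x_0,\dots,x_m)=(-1)^mF_{m+1}(v_0,x_0,\dots,x_m).
\]
The arity-$m$ component of $Dq$ is $(-1)^m$ times the left side of \eqref{eq:MC} on $(v_0,x_0,\dots,x_m)$. So $q$ is closed. It is invertible because $q_0(x)=F_1(v_0,x)$ is invertible. Do the same for $W$. These isomorphisms and their derivatives commute with affine maps preserving $v_0$. We may therefore assume that both systems are constant.

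On components of internal degree $i$, put
\[
 (ca)(x_0,\dots,x_m)=(-1)^ia(v_0,x_0,\dots,x_m),
\]
and let $h$ be $(-1)^i$ times the radial de Rham homotopy centered at $v_0$. Let $\iota\eta$ be the constant arity-zero cochain $\eta^{(0)}(v_0)$. Then $\iota$ is a chain map, and the usual cone formulas give
\[
 Dc+cD=1-\iota\Psi,\qquad Dh+hD=1-\Psi\iota .
\]
For $\kappa_0(a,\eta)=(ca+\iota\eta,-h\eta)$, it follows that
\[
 D\kappa_0+\kappa_0D=1+\mathsf n,
 \qquad \mathsf n(a,\eta)=(0,\Psi ca-h\Psi a).
\]
Hence $\mathsf n$ is a chain map. Since $\mathsf n^2=0$, we can take $\kappa_\sigma=\kappa_0(1-\mathsf n)$. For $n=0$, both $c$ and $h$ vanish.
\end{proof}

\subsection{A global homotopy}

The contractions $\kappa_\sigma$ need not commute with the face opposite $v_0$. Acyclic models correct this.

\begin{prop}\label{prop:J}
For rectified $V$ and $W$ there is a chain map
\[
 J:\Hom(\Psi V,\Psi W)\longrightarrow\Hom(V,W)
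\]
such that $(J\eta)_0=\eta^{(0)}$ and $J\Psi$ is homotopic to the identity.
\end{prop}

\begin{proof}
For $\sigma\in X_n$, let $N(\sigma)$ be the Hom complex between the pullbacks of $V$ and $W$ to the simplicial set $\Delta[n]\subset\Aff^n$. An element of $N(\sigma)$ is a list of values, one for each face of $\Delta^n$. Let $r_\sigma:K(\sigma)\to N(\sigma)$ be the chain map which sends $(a,\eta)$ to the restriction of $a$. We construct maps $H_\sigma:K(\sigma)\to N(\sigma)$ of degree $-1$ such that
\begin{equation}\label{eq:H}
 DH_\sigma+H_\sigma D=r_\sigma,
 \qquad \theta^*H_\sigma=H_{\sigma\theta}\,\theta^*
\end{equation}
for every monotone map $\theta:[m]\to[n]$.

For $n=0$ put $H_\sigma=r_\sigma\kappa_\sigma$. Suppose that \eqref{eq:H} holds in dimensions below $n$. Define $\widetilde H_\sigma z$ to be zero on the top face. On a proper face $\theta$, let it be the top value of $H_{\sigma\theta}\theta^*z$. By induction, $\theta^*\widetilde H_\sigma=H_{\sigma\theta}\theta^*$ for each proper face. The chain map
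\[
 R_\sigma=r_\sigma-D\widetilde H_\sigma-\widetilde H_\sigma D
\]
therefore satisfies $\theta^*R_\sigma=0$ for these $\theta$. Put
\[
 H_\sigma=\widetilde H_\sigma+R_\sigma\kappa_\sigma .
\]
This gives the first identity of \eqref{eq:H}, and the second for faces.

It remains to treat a codegeneracy $s:[n]\to[n-1]$, with $\sigma=\sigma's$. For a proper face $\theta$, induction gives
\[
 \theta^*\widetilde H_\sigma s^*=H_{\sigma's\theta}(s\theta)^*=\theta^*s^*H_{\sigma'} .
\]
Both $\widetilde H_\sigma s^*$ and $s^*H_{\sigma'}$ vanish on the top face, so they are equal. Hence $R_\sigma s^*=0$. Since $s$ preserves $v_0$, we have $\kappa_\sigma s^*=s^*\kappa_{\sigma'}$, and so $H_\sigma s^*=s^*H_{\sigma'}$. This completes the induction.

Let $a$ be a global normalized cochain and $\eta$ a global form. By \eqref{eq:H}, the top values of $H_\sigma(\sigma^*a,\eta_\sigma)$ form a normalized cochain $H(a,\eta)$ on $X$, with
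\[
 DH(a,\eta)+H(Da,\Psi a-D\eta)=a .
\]
It is plot-smooth, since each $H_\sigma$ is a finite expression in operators which preserve smooth families. Put $J\eta=H(0,\eta)$. Taking $a=0$ shows that $J$ is a chain map, and taking $\eta=0$ gives the homotopy. The formula for $n=0$ gives $(J\eta)_0=\eta^{(0)}$.
\end{proof}

\section{Integration of cohesive modules}\label{sec:integration}

\subsection{Higher holonomy}

We give a version of Igusa's construction which uses only smooth families of segments and applies to Banach coefficients.

Let $d+\omega$ be a flat $\Z$-connection on a bundle $E$ over $\Delta^n$, and let $\gamma:P\times[0,1]\to\Delta^n$ be a smooth family of paths. Write $\gamma^*\omega=\omega'+\omega''dt$, where $\omega'$ and $\omega''$ contain no $dt$. Solve
\begin{equation}\label{eq:transport}
 \partial_t\mathcal U=\mathcal U\,\omega'',\qquad \mathcal U|_{t=0}=1 .
\end{equation}
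The system is triangular in the form degree on $P$, and its diagonal part is ordinary parallel transport in each Banach bundle $E^j$. So it has a unique solution, which is smooth and invertible.

Regard $\mathcal U$ as a degree-zero morphism $\gamma^*E\to\gamma_0^*E$ over $P\times[0,1]$. Equation \eqref{eq:transport} says that $D\mathcal U$ contains no $dt$. The $dt$-component of $D^2\mathcal U=0$ is then a homogeneous linear differential equation for $D\mathcal U$, with zero initial value. Thus $\mathcal U$ is the unique closed morphism without $dt$ which equals $1$ at $t=0$. In particular, it does not depend on the trivialization.

Apply this to $\gamma(x,z,t)=(1-t)x+tz$, and let $U(x,z)$ be the restriction of $\mathcal U(x,z,t)$ to $t=1$. Then
\begin{equation}\label{eq:collinear}
 U(x,x)=1,\qquad U(x,y)U(y,z)=U(x,z)\quad\text{for } y=(1-s)x+sz,
\end{equation}
as forms in the variables $x,z,s$. Indeed, by uniqueness the transports along the two subsegments are $\mathcal U(x,z,st)$ and $\mathcal U(x,z,s)^{-1}\mathcal U(x,z,s+(1-s)t)$.

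Now let $E\in\CP^\Ban(X)$ and $\sigma\in X_n$, with $n\geq1$. For $w\in[0,1]^{n-1}$ put
\[
 w_n=1,\qquad p_0=v_0,\qquad p_l=(1-w_l)p_{l-1}+w_lv_l .
\]
Using the transport $U$ of $\mathbb E_\sigma$, define
\[
 \Phi_\sigma=U(p_0,p_1)\cdots U(p_{n-1},p_n),
 \qquad F_n(\sigma)=\int_{[0,1]^{n-1}}\Phi_\sigma .
\]
Let $F_0$ be the internal differential of $E$.

\begin{prop}\label{prop:int}
The cochain $F$ is a rectified local system $\Int E$, and $\Psi\Int E=E$.
\end{prop}

\begin{proof}
The endpoints $p_0$ and $p_n$ are constant, and $\Phi_\sigma$ is closed. Thus $d\Phi_\sigma+F_0\Phi_\sigma-\Phi_\sigma F_0=0$. On the face $w_l=0$, the form $\Phi_\sigma$ restricts to $\Phi_{d_l\sigma}$. On $w_l=1$ it restricts to $\Phi_{\sigma_{0\dots l}}\Phi_{\sigma_{l\dots n}}$. Stokes's formula gives
\begin{multline*}
 \sum_{l=1}^{n-1}(-1)^{n+l-1}\Bigl((-1)^{(l-1)(n-l-1)}
 F_l(\sigma_{0\dots l})\circ F_{n-l}(\sigma_{l\dots n})-F_{n-1}(d_l\sigma)\Bigr)\\
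 +F_0\circ F_n(\sigma)+(-1)^nF_n(\sigma)\circ F_0=0,
\end{multline*}
which is \eqref{eq:MC}.

The map $F_1$ is parallel transport, so it is invertible and equals $1$ on degenerate edges. Let $n\geq2$ and $\sigma=\sigma's$, where $s$ identifies $v_l$ and $v_{l+1}$. Then $\Phi_\sigma$ is computed from the transport of $\mathbb E_{\sigma'}$ and the points $s(p_j)$. If $l=0$, these points do not depend on $w_1$. If $l\geq1$, put $w'=1-(1-w_l)(1-w_{l+1})$. On the open cube, $s(p_l)$ lies on the segment from $s(p_{l-1})$ to $s(p_{l+1})$, at parameter $w_l/w'$. By \eqref{eq:collinear}, $\Phi_\sigma$ depends on $w_l,w_{l+1}$ only through $w'$. In both cases it is pulled back from a cube of dimension $n-2$, so $F_n(\sigma)=0$.

To compute $\Psi F$, fix a simplex with connection $d+\omega$ and evaluate $F_m$, $m\geq1$, on an affine subsimplex of diameter $\epsilon$. The pullback of $\omega^{(k)}$ to $\Delta^m$ is $O(\epsilon^k)$. Expand each transport in its Dyson series, which converges factorially in each internal degree. A term of $F_m$ with $r$ factors $\omega$ uses total form degree $m-1+r$. The terms with $r\geq2$ therefore sum to $O(\epsilon^{m+1})$.

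The term with $r=0$ is $\e$. The term with $r=1$ is the sum of the integrals of $\omega^{(m)}$ over the $m$ families of segments. The first $m-1$ families lie in a proper face and contribute zero. The last is the map $t_l=w_l\prod_{j>l}(1-w_j)$, with $w_m$ now serving as time. It is an orientation-preserving diffeomorphism from the open cube to the open simplex. Hence $(F-\e)_m=\int\omega^{(m)}+O(\epsilon^{m+1})$, and Lemma~\ref{lem:psi} gives $\Psi\Int E=E$.
\end{proof}

\subsection{The comparison theorem}

\begin{thm}[Comparison for affine simplicial spaces]\label{thm:comparison}
For every affine simplicial space $X$, the functor $\Psi:\Loc^\Ban(X)\to\CP^\Ban(X)$ is surjective on objects and a quasi-isomorphism on all Hom complexes. If $\Psi V=\Psi W$, there is a closed isomorphism $u:V\to W$ with $u_0=1$.
\end{thm}

\begin{proof}
Surjectivity is Proposition~\ref{prop:int}. Suppose that $\Psi V=\Psi W$, and let $V',W'$ be rectifications as in Lemma~\ref{lem:rectify}. Differentiating the two rectifying isomorphisms gives a closed morphism $\eta:\Psi V'\to\Psi W'$ with $\eta^{(0)}=1$. Then $J\eta$ is closed and has arity-zero part $1$, so it is an isomorphism. This proves the last assertion.

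In particular, every $V$ is isomorphic to $\Int\Psi V$. It therefore suffices to consider
\[
 \Psi:\Hom(\Int E,\Int E')\longrightarrow\Hom(E,E').
\]
This map is injective on cohomology by Proposition~\ref{prop:J}. We show that it is surjective on cocycles.

A closed morphism $\phi:E\to E'$ of degree one defines a flat triangular $\Z$-connection on $E'\oplus E$. Its integral is triangular, with diagonal entries $\Int E'$ and $\Int E$. The corner entry $a$ is normalized by unitality and closed by \eqref{eq:MC}, and $\Psi a=\phi$ by Proposition~\ref{prop:int}.

Other degrees reduce to this one by shifting $E$. On either side, the shift regrades the bundle and multiplies each structure component of internal degree $i$ by $(-1)^i$. The identity of the ungraded bundle is then a closed isomorphism of odd degree. The change of signs is conjugation by the grading involution, so it commutes with $\Int$ and $\Psi$.
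\end{proof}

We next identify $\Psi$ as an inverse of the established integration functor. We use the following facts from \cite[Theorems 3.25 and 4.18]{AAS13} and \cite[Section 5]{Zen25}.

Iterated integrals define a unital $A_\infty$ functor on finite-rank flat $\Z$-connections over a simplex, natural under pullback. In a trivialization, the arity-$m$ components of $\RH(E)-\e$ and $\RH_1(\phi)$ are series of iterated integrals in the connection forms and $\phi$. These series, and those for the higher components, converge factorially with all parameter derivatives. A term with $r\geq2$ inputs vanishes for $m=0$, and otherwise uses total form degree $m+r-1$. The terms with one input are $\int\omega^{(m)}$ and $\int\phi^{(m)}$. Here the functor is normalized to be the identity on vertex data, and Stokes's formula then forces these signs in our conventions.

Apply this functor to each $\mathbb E_\sigma$ and evaluate on the identity simplex. The result is an $A_\infty$ functor $\RH:\CP(X)\to\Loc^\perf(X)$. On $\Pi_\infty(\CF)$ it is, leaf by leaf, the functor of Arias Abad--Sch\"atz for $\CF_L$.

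\begin{cor}\label{cor:RH}
The functor $\RH$ is an $A_\infty$ quasi-equivalence. For every $V\in\Loc^\perf(X)$ there is a closed isomorphism $u:V\to\RH(\Psi V)$ with $u_0=1$.
\end{cor}

\begin{proof}
The scaling estimate in Proposition~\ref{prop:int} applies to the series just described. It gives $\Psi\RH(E)=E$ and $\Psi\RH_1(\phi)=\phi$. Now apply Theorem~\ref{thm:comparison}.
\end{proof}

\section{Forms on the monodromy spaces}

It remains to compute $\Omega^\bullet(X;B)$. We begin with algebroids of finite rank, which include the leaf algebroids $\CF_L$ and $TL$.

\subsection{Maurer--Cartan simplices}

Let $\g=\g_0\oplus\g_{-1}\oplus\cdots$ be an $L_\infty$-algebroid of finite total rank. Let $\CE(\g;B)$ be the space of graded symmetric $B$-valued multilinear forms on $\g[1]$. The $n$-simplices of $\CG(\g)$ are the dga maps $\CE(\g)\to\Omega^\bullet(\Delta^n)$, and its plots are the jointly smooth families. This is an affine simplicial space.

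Work in a chart $O\subset W_0=\R^d$ over which $\g$ and $B$ are trivial. For $k\geq1$, let $W_k$ be the fiber of $\g_{1-k}$. A simplex in $O$ is a solution of
\begin{equation}\label{eq:MCforms}
 d\alpha=Q(\alpha),\qquad
 \alpha=(\alpha^k)\in\bigoplus_{k\geq0}\Omega^k(\Delta^n)\otimes W_k,
\end{equation}
with $\alpha^0$ valued in $O$. Here $Q$ encodes the anchor and brackets. It is smooth in $\alpha^0$, and polynomial without constant term in the other components.

Let $h$ be the radial de Rham homotopy, and put $\Ku(\alpha)=\alpha-hQ(\alpha)$. By \v Severa and \v Sira\v n \cite[Section 4]{SS20}, $\Ku$ is a bijection, smooth in both directions, from the solutions of \eqref{eq:MCforms} onto an open subset of the space of closed elements of $\bigoplus_k\Omega^k(\Delta^n)\otimes W_k$. Its formula shows that it fixes constant simplices, preserves the value at the origin, and commutes with linear maps preserving $\Delta^n$.

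\begin{prop}\label{prop:CE}
Substitution $c\mapsto c(\alpha)$ is an isomorphism $\CE(\g;B)\to\Omega^\bullet(\CG(\g);B)$, compatible with products and differentials.
\end{prop}

\begin{proof}
Compatibility follows from \eqref{eq:MCforms}, and degree zero is clear. Let $\omega$ be a $q$-form, $q\geq1$. For a $q$-simplex $\alpha$ in $O$, put $\beta=\Ku(\alpha)$ and
\[
 \varphi(\beta)=(\omega_\alpha)_0(v_1,\dots,v_q).
\]
This function is smooth along plots in an open subset of a Fr\'echet space. It therefore has derivatives of all orders and obeys the chain rule \cite[Section 3]{KM97}. For a linear map $g$ preserving $\Delta^q$, naturality gives
\begin{equation}\label{eq:det}
 \varphi(g^*\beta)=\det(g)\,\varphi(\beta).
\end{equation}

Write $\alpha(0)=\beta(0)=x+\sum_Iw_I\,dt_I$, where $I$ runs over the nonempty subsets of $\{1,\dots,q\}$. Let $\beta_I$ be the part of the Taylor series of $\beta$ in which each $i\in I$ occurs exactly once, as $t_i$ or as $dt_i$, and no other index occurs. It is closed. Take $g=\operatorname{diag}(\lambda_1,\dots,\lambda_q)$ in \eqref{eq:det}, and apply $\partial_{\lambda_1}\cdots\partial_{\lambda_q}$ at $\lambda=0$. We get
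\begin{equation}\label{eq:partition}
 \varphi(\beta)=\sum_{\{I_1,\dots,I_r\}}\varphi^{(r)}_x(\beta_{I_1},\dots,\beta_{I_r}),
\end{equation}
where the sum is over the partitions of $\{1,\dots,q\}$, and $\varphi^{(r)}_x$ is the $r$th derivative at the constant $x$.

By \eqref{eq:det}, a permutation of the coordinates, applied to all arguments, multiplies $\varphi^{(r)}_x$ by its sign. A permutation of $I_j$ fixes the other arguments in \eqref{eq:partition}. We may therefore replace each $\beta_I$ by its alternating part. Alternation kills every monomial with two undifferentiated variables. So the alternating part has the form
\[
 w_I\,dt_I+w'_I\,\iota_{\mathcal E}dt_I,
 \qquad \mathcal E=\sum t_i\partial_i .
\]
It is closed, which forces $w'_I=0$. Thus
\[
 \varphi(\beta)=\sum_{\{I_1,\dots,I_r\}}\varphi^{(r)}_x(w_{I_1}dt_{I_1},\dots,w_{I_r}dt_{I_r}).
\]
By sign equivariance, the terms whose blocks are consecutive intervals define graded symmetric multilinear forms on $\bigoplus_{k\geq1}W_k$, and they determine all other terms by the shuffle rule. In other words, $\varphi(\beta)=c(\alpha)_0(v_1,\dots,v_q)$ for some $c\in\CE^q(\g|_O;B)$. The coefficients of $c$ are derivatives of $\varphi$, so they are smooth in $x$.

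All small values of $(w_I)$ occur, as one sees by taking $\beta$ with constant coefficients. Hence $c$ is unique, the local forms $c$ glue, and substitution is injective. Finally, let $\sigma$ be any simplex and $y$ an interior point of its domain. Applying the equality to $\sigma[y,y+\epsilon\xi_1,\dots,y+\epsilon\xi_q]$ for small $\epsilon$ shows that $\omega_\sigma=c(\sigma)$ at $y$, and hence everywhere.
\end{proof}

\subsection{Smoothness across leaves}

\begin{prop}\label{prop:longitudinal}
For every singular foliation, pullback to simplices gives isomorphisms
\[
 \Omega^\bullet_\CF(B)\cong\Omega^\bullet(\Pi_\infty(\CF);B),
 \qquad
 \overline\Omega{}^\bullet_\CF(B)\cong\Omega^\bullet(\overline\Pi_\infty(\CF);B),
\]
compatible with products and differentials.
\end{prop}

\begin{proof}
A longitudinal form restricts to each $\CF_L$, and so pulls back to every simplex. The result is plot-smooth by \eqref{eq:plot}. Products and differentials are preserved by (F2).

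Conversely, let $\omega$ be a $q$-form on $\Pi_\infty(\CF)$. Generators of $\CF$ provide local frames of $\CF_L$, so every plot of $\CG(\CF_L)$ is a plot of $\Pi_\infty(\CF)$. By Proposition~\ref{prop:CE}, $\omega$ is given on each leaf by a unique form $c_L$ on $\CF_L$. Put
\[
 c(Y_1,\dots,Y_q)(x)=c_L([Y_1]_x,\dots,[Y_q]_x),\qquad x\in L .
\]
This expression is alternating and $C^\infty(M)$-multilinear. We must show that it is smooth in $x\in M$.

We may assume that the $Y_i$ have compact support. Let $\varphi^i$ be their flows, and put
\[
 g_t=\varphi^1_{t_1}\cdots\varphi^q_{t_q},
 \qquad
 Z_i(t)=(\varphi^1_{t_1}\cdots\varphi^{i-1}_{t_{i-1}})_*Y_i .
\]
By (F3), each $Z_i$ is a smooth family in $\CF$. The vector fields $\partial_i+Z_i$ on $\R^q\times M$ are the images of the $\partial_i$ under $(t,x)\mapsto(t,g_tx)$, so they commute. By (F2), the corresponding sections of $T\R^q\times\CF_L$ commute too. Their anchors are tangent to the graph of $t\mapsto g_tx$. Along this graph they therefore span a subalgebroid isomorphic to $T\R^q$. Hence
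\[
 \sigma_x:T\Delta^q\longrightarrow\CF_L,
 \qquad \partial_i|_t\longmapsto[Z_i(t)]_{g_tx},
\]
is a Lie algebroid morphism. The family $x\mapsto\sigma_x$ satisfies \eqref{eq:plot}, and
\[
 c(Y_1,\dots,Y_q)(x)=(\omega_{\sigma_x})_0(v_1,\dots,v_q).
\]
The right side is smooth in $x$. This proves the first isomorphism. For the second, use $TL$ in place of $\CF_L$, and the base maps of the simplices $\sigma_x$.
\end{proof}

\subsection{Resolutions of infinite rank}\label{sec:thick}

By \cite{LL22}, every free resolution of the $C^\infty(M)$-module $\CF$ carries an $L_\infty$-algebroid structure, unique up to homotopy. More generally, let $\g$ be any $L_\infty$-algebroid with $\g_{1-k}=C^\infty(M)\otimes W_k$ for $k\geq1$, where the $W_k$ are arbitrary vector spaces. Let $\CE(\g;B)$ consist of all graded symmetric $C^\infty(M)$-multilinear forms on $\g[1]$ with values in $\Gamma(B)$. A simplex is a map $\alpha^0:\Delta^n\to M$, together with forms $\alpha^k$ in the algebraic tensor products $\Omega^k(\Delta^n)\otimes W_k$, satisfying \eqref{eq:MCforms} in charts.

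In infinite rank this equation can have too few solutions; see Example~\ref{ex:witt}. We therefore allow nilpotent parameters, as in synthetic differential geometry. A \emph{thickened parameter space} $S$ has function algebra $C^\infty(S_0)\otimes\Lambda$. Here $S_0$ is a manifold with corners, and $\Lambda$ is a finite-dimensional commutative local algebra with residue field $\R$. Maps of parameter spaces are dual to algebra homomorphisms. They act on smooth functions by finite Taylor expansion.

A \emph{thickened plot} of $\CG(\g)_n$ is a solution of \eqref{eq:MCforms} with coefficients in $C^\infty(S_0\times\Delta^n)\otimes\Lambda$, where $d$ acts on $\Delta^n$. A cochain or form on $\CG(\g)$ now assigns an $S$-family of values to every thickened plot, compatibly with maps of parameter spaces.

Theorem~\ref{thm:comparison} and Corollary~\ref{cor:RH} hold in this setting. To see this, pull a coefficient bundle back along a thickened plot. The result is a Banach bundle on $S_0\times\Delta^n$ with fibers $\Lambda\otimes E^j$ and $\Lambda$-linear transition maps. The affine subsimplices form a thickened plot over $S\times(\Delta^n)^{m+1}$. So all formulas of Sections~\ref{sec:differentiation} and~\ref{sec:integration} apply $\Lambda$-linearly and satisfy the same identities. A map of parameter spaces acts by a ring homomorphism which commutes with substitution, differentiation and integration in the simplex and cube variables. It therefore preserves inverses and solutions of linear differential equations. It also commutes with the series for $\RH$, which converge with all parameter derivatives. By Remark~\ref{rem:operations}, every construction is compatible with maps of parameter spaces.

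\begin{prop}\label{prop:thick}
With thickened plots, substitution is an isomorphism $\CE(\g;B)\cong\Omega^\bullet(\CG(\g);B)$ in arbitrary rank.
\end{prop}

\begin{proof}
Call a thickened plot $\alpha$ in a chart \emph{infinitesimal} if $\alpha-x$ has nilpotent coefficients, where $x=\alpha^0(0)$. The derivative $Q'_x$ sends $W_k$ to $W_{k-1}$, so $hQ'_x$ lowers form degree. The remaining terms of $hQ$ are at least quadratic in $\alpha-x$. For infinitesimal $\beta$, the equation $\alpha=\beta+hQ(\alpha)$ thus has a unique infinitesimal solution, reached by finitely many iterations.

Put $R=d\alpha-Q(\alpha)$. The $L_\infty$ identities give $dQ(\alpha)=Q'_\alpha R$, so
\[
 d\beta=(1+hQ'_\alpha)R .
\]
The operator $hQ'_\alpha$ is nilpotent for the same reason as above. Hence $\Ku$ identifies infinitesimal plots with infinitesimal families of closed forms. This is the nilpotent Kuranishi argument of \cite{Get09}.

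Given a $q$-form $\omega$, define $\varphi$ on these families as in Proposition~\ref{prop:CE}. For a finite-dimensional space $Z$ of closed polynomial forms of positive degree, evaluate $\varphi$ on the tautological family over the product of $O$ with an infinitesimal neighborhood of $0\in Z$. These values are compatible as $Z$ and the order vary. They define Taylor coefficients $\varphi^{(r)}_x$, which are multilinear, smooth in $x$, and equivariant under permutations of the coordinates.

Now let $\alpha$ be any thickened plot of $q$-simplices in $O$. Adjoin parameters $\lambda_i$ with $\lambda_i^2=0$, and put $g=\operatorname{diag}(\lambda_1,\dots,\lambda_q)$. Then $g^*\alpha$ is infinitesimal and
\[
 \Ku(g^*\alpha)=x+\sum_I\Bigl(\prod_{i\in I}\lambda_i\Bigr)\beta_I .
\]
Only finitely many basis vectors of the $W_k$ occur, so this family is a pullback of a tautological one. By naturality, $\varphi$ takes on it the value $\lambda_1\cdots\lambda_q\,(\omega_\alpha)_0(v_1,\dots,v_q)$. Comparing coefficients of $\lambda_1\cdots\lambda_q$ gives \eqref{eq:partition}. The rest of the proof of Proposition~\ref{prop:CE} now applies, with nilpotent values of $(w_I)$ in place of small ones.
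\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:CE}, \ref{prop:longitudinal} and~\ref{prop:thick} identify $\CP^\Ban(X)$ with $\CP^\Ban_\A$, and $\CP(X)$ with $\CP_\A$. Apply Theorem~\ref{thm:comparison} and Corollary~\ref{cor:RH}.
\end{proof}

\begin{cor}[Regular foliations]\label{cor:regular}
Let $\CF$ be regular. For $V,W\in\Loc^\perf(\Pi_\infty(\CF))$, the map from $\Hom(V,W)$ to the global sections of the sheafified Hom complex is a quasi-isomorphism, as predicted in \cite[Conjecture 2.9]{Zen25}. Hence the sheafified integration functor is also a quasi-equivalence, for all $M$ and without a rank condition.
\end{cor}

\begin{proof}
On every open subset of $M$, $\Psi$ is a quasi-isomorphism from cochains to Hom-valued leafwise forms, and the latter form a sheaf. So $\Psi$ factors through a stalkwise quasi-isomorphism from the sheafified cochains. Both complexes of sheaves are bounded below and termwise fine; functions act on cochains through their value at the first vertex. The induced map on global sections is therefore a quasi-isomorphism, and the claim follows by two out of three.
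\end{proof}

\section{Descent to monodromy}

In this section, $\g$ is a universal $L_\infty$-algebroid on a \emph{geometric resolution}. This means a finite exact complex
\begin{equation}\label{eq:resolution}
 \cdots\xrightarrow{\ \ell\ }\Gamma(\g_{-1})\xrightarrow{\ \ell\ }\Gamma(\g_0)\xrightarrow{\ \rho\ }\CF\longrightarrow0
\end{equation}
with each $\g_{-k}$ a vector bundle of finite rank. All plots are ordinary.

\subsection{The comparison map and its obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:descent}\textup{(1)}]
The base map of a simplex $\alpha$ satisfies $d\alpha^0=\rho(\alpha^1)$. By (F1), it is a smooth map into one leaf $L$. The anchor preserves binary brackets and kills the image of $\ell$, so it induces a strict morphism $\g|_L\to\CF_L$. Composition with this morphism defines $\tau(\alpha)$. The map $\tau$ commutes with affine maps and sends plots to families of the form \eqref{eq:plot}. On forms it induces $\rho^*$. Naturality of $\Psi$ gives $\Psi\tau^*=\rho^*\Psi$.
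\end{proof}

We say that $V$ \emph{descends} if it is homotopy equivalent to some $\tau^*W$. By Theorem~\ref{thm:main}, this holds exactly when $\Psi V$ is homotopy equivalent to some $\rho^*E'$.

Let $V$ have finite rank and be concentrated in degrees $0,1$. Put $E=\Psi V$ and $B=\Hom(E^1,E^0)$. Relative to an ordinary connection, $\mathbb E$ consists of the differential $d_E$ and three tensors
\[
 \mu:\g_0\to\End^0E,\qquad
 \zeta:\textstyle\bigwedge^2\g_0\to B,\qquad
 \vartheta:\g_{-1}\to B .
\]
Evaluating the flatness equation on $\g_{-2}$ and on $\g_{-1}$ gives
\begin{equation}\label{eq:flat}
 \vartheta\ell=0,\qquad [d_E,\vartheta]=\pm\mu\ell .
\end{equation}
The signs will play no role. Since \eqref{eq:resolution} is a projective resolution, we can define
\[
 o(V)=[\vartheta]\in\Ext^1_{C^\infty(M)}(\CF,\Gamma(B)).
\]

\begin{proof}[Proof of Theorem~\ref{thm:descent}\textup{(2)}]
Suppose that $\vartheta=\lambda\ell$ with $\lambda:\g_0\to B$. The gauge transformation $1\pm\lambda$ makes $\vartheta$ zero. Then $\mu\ell=0$ by \eqref{eq:flat}, and flatness on $\g_{-1}\otimes\g_0$ gives $\zeta(\ell(\cdot),\cdot)=0$. By exactness, $\mu$ and $\zeta$ are longitudinal forms. They define a $\Z$-connection over $\Omega^\bullet_\CF$, which is flat because $\rho^*$ is injective. So $V$ descends.

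Conversely, let $f:E\to\rho^*E'$ be a homotopy equivalence with inverse $g$, where $E'$ has any amplitude. The connection of $\rho^*E'$ has no component on $\g_{-1}$. Evaluating $Df=0$ on $\g_{-1}$ thus gives
\[
 f^{(0)}\vartheta=\pm f^{(1)}\ell\pm\bigl(d_{E'}f^{(2)}-f^{(2)}d_E\bigr).
\]
Compose with the chain map $g^{(0)}$. Since $g^{(0)}f^{(2)}$ takes values in $\End^{-2}E=0$, the tensor $g^{(0)}f^{(0)}\vartheta$ factors through $\ell$.

Write $g^{(0)}f^{(0)}=1+[d_E,k]$ with $k\in\Gamma(B)$. We have $k\vartheta=0$ for degree reasons, so
\[
 [d_E,k]\vartheta=k[d_E,\vartheta]=\pm k\mu\ell .
\]
Hence $\vartheta$ factors through $\ell$, and $o(V)=0$.
\end{proof}

\subsection{A descent datum which is not effective}

We use the theorem of Joris: a real function on $\R^m$ whose square and cube are smooth is itself smooth \cite{Jor82}. Testing on plots extends it to manifolds with corners.

\begin{proof}[Proof of Theorem~\ref{thm:descent}\textup{(3)}]
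By Hadamard's lemma, the smooth relations between $x^3\partial_z$ and $y^3\partial_z$ are the multiples of $(y^3,-x^3)$. This gives a geometric resolution of ranks $2$ and $1$, on which the constant sections have zero brackets. A simplex of $\CG(\g)$ consists of constants $x,y$, a function $z$, one-forms $a,b$ and a two-form $c$, with
\[
 dz=x^3a+y^3b,\qquad da=y^3c,\qquad db=-x^3c,\qquad dc=0 .
\]
Let $V^0$ and $V^1$ be trivial line bundles, and let $\nu:V^1\to V^0$ be the identity, of degree $-1$. Put
\[
 F_1=1,\qquad F_2=\nu\,x^2y^2\int_{\Delta^2}c,\qquad F_n=0\quad(n\neq1,2).
\]
This is a local system by Stokes's formula. Up to sign, $o(V)$ is the class of $x^2y^2$ in $C^\infty(\R^3)/(x^3,y^3)$, which is nonzero by Taylor expansion. So $V$ does not descend to $\Pi_\infty(\CF)$, and therefore not to $\overline\Pi_\infty(\CF)$.

Now take two simplices $(a,b,c)$ and $(a',b',c')$ with the same base map. If $(x,y)\neq0$, there is a unique one-form $\xi$ with $a-a'=y^3\xi$ and $b-b'=-x^3\xi$, and $d\xi=c-c'$. Put $\eta=x^2y^2\xi$ in this case, and $\eta=0$ if $x=y=0$. In both cases $d\eta=x^2y^2(c-c')$, and the coefficients of $dt_j$ satisfy
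\[
 \eta_j^2=-xy\,(a_j-a'_j)(b_j-b'_j),
 \qquad
 \eta_j^3=-x^3(a_j-a'_j)^2(b_j-b'_j).
\]
By Joris's theorem, $\eta$ is smooth along every plot of such pairs. Hence
\[
 u=1+\nu\int_{\Delta^1}\eta:\ \pr_2^*V\longrightarrow\pr_1^*V
\]
is a smooth closed isomorphism on $\CG(\g)\times_{\overline\Pi_\infty(\CF)}\CG(\g)$. It is the identity on the diagonal. It satisfies the cocycle condition exactly, because $\eta$ is additive on triples and $\nu^2=0$. Restriction gives a descent datum along $\tau$ as well.
\end{proof}

Over each leaf, both maps in this example are product projections whose fiber is a simplicial vector space. They are therefore Kan fibrations of simplicial sets, and their fibers are their homotopy fibers. The datum $u$ thus trivializes $V$ coherently and smoothly along the homotopy fibers.

\section{Examples}

\begin{example}[A foliation without a geometric resolution]
Let $\chi(x)=e^{-1/x}$ for $x>0$ and $\chi(x)=0$ for $x\leq0$. Take $\CF=\langle\chi\partial_x\rangle$ on $\R$, an example of Tu recorded in \cite{LLS20}. It has no geometric resolution near $0$: the alternating sum of the ranks would be $0$ on the left and $1$ on the right.

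Evaluation on the generator identifies $\Omega^1_\CF$ with the ideal $I$ of functions vanishing on $(-\infty,0]$. The differential is $f\mapsto\chi f'$, and $\Omega^2_\CF=0$. By Theorem~\ref{thm:main}, smooth local systems on $\Pi_\infty(\CF)$ of rank one, in degree zero, are classified by $I/\chi C^\infty(\R)$. This space has infinite dimension, since the classes of $\chi/x^k$, $k\geq1$, are independent. Every one of these systems is trivial on each leaf.
\end{example}

\begin{example}[Why plots are thickened in infinite rank]\label{ex:witt}
Let $M$ be a point, and let $\g$ be the graded Lie algebra with basis $\xi_1,\xi_2,\dots$ and bracket $[\xi_i,\xi_j]=(j-i)\xi_{i+j}$, regarded as an ordinary Lie algebra. Let $\alpha$ be a simplex. Suppose that $\alpha(\partial_s)$ and $\alpha(\partial_t)$ are independent on a nonempty open set, and choose a point of that set where the top weight $N$ of their span is largest. Their bracket there has top weight greater than $N$, whereas $d\alpha(\partial_s,\partial_t)$ has weight at most $N$. This contradicts flatness.

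So every simplex satisfies $d\alpha=0$. With ordinary plots, the integral of the $\xi_3$-coefficient of $\alpha$ is then a smooth one-cocycle. Its class does not come from $H^1(\CE(\g))$, because $\xi_3=[\xi_1,\xi_2]$. Thus Proposition~\ref{prop:thick} fails in general for ordinary plots, even in cohomology.
\end{example}

\begin{rem}[Scope]
Example~\ref{ex:witt} is not the universal algebroid of a foliation. We do not know whether ordinary plots suffice in Theorem~\ref{thm:main}(c) for resolutions of infinite rank. Cases (a) and (b) use ordinary plots for every singular foliation. For systems with more than two terms, Theorem~\ref{thm:descent}(1) reduces descent to a question about cohesive modules, but we give no single complete obstruction class.
\end{rem}

\end{document}
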